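\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\II}{{\mathbf I}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cal}{\mathcal}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\begin{document}
\title{Local oscillations in arbitrary sequences of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $k$, the $k$-th differences of an infinite increasing sequence of primes are unbounded above, however sparse the sequence may be. If they are eventually non-negative, then the $n$-th term exceeds $n^k$ by an unbounded factor. The case $k=2$ answers a question of Erd\H os and Graham. The proofs use the recently established zero-free half-plane for Dedekind zeta functions.
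\end{abstract}
\maketitle

\section{Introduction}

Erd\H os and Tur\'an \cite{ET} showed that neither the sequence of all primes nor the sequence of their logarithms is ultimately convex or concave. Br\"udern and Elsholtz \cite{BE}, continuing work of Erd\H os and R\'enyi \cite{ER}, found that such oscillations survive in every set of primes whose counting function grows faster than $x(\log x)^{-4/3}$. It is natural to ask whether a sufficiently sparse selection of primes can be regular. We prove that it cannot, for differences of any order. Write $\Delta p_n=p_{n+1}-p_n$, and let $\Delta^k$ denote the $k$-th iterate of $\Delta$.

\begin{theorem}\label{t1}
Let $p_1<p_2<\cdots$ be any infinite sequence of primes. Then, for every $k\ge1$,
\[\limsup_{n\to\infty}\Delta^kp_n=+\infty .\]
\end{theorem}

For $k=1$ this says that there are arbitrarily large gaps between primes. If $\Delta^kp_n$ were constant, then $p_n$ would be a polynomial in $n$, and Goldbach observed that a non-constant polynomial cannot take only prime values. Theorem~\ref{t1} shows that the obstruction remains when the $k$-th difference may be chosen afresh from a bounded range at every step.

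A sparse sequence of primes can certainly be convex, and the question is then how sparse it must be. Richter \cite{Ri} proved that $\Delta^2p_n\ge0$ implies $\liminf p_n/n^2>0.352$. Erd\H os and Graham \cite{EG} asked whether $p_n/n^2$ must tend to infinity; this is Problem 455 in Bloom's collection \cite{Bl}. The answer is affirmative, again for all orders.

\begin{theorem}\label{t2}
For every $k\ge2$ there is a number $c_k>0$ with the following property. If $p_1<p_2<\cdots$ are primes and $\Delta^kp_n\ge0$ for all large $n$, then for all large $n$ one has
\[p_n\ge n^k(\log\log n)^{c_k}.\]
\end{theorem}

Sign changes follow at densities far below those considered in \cite{BE}.

\begin{corollary}
Let $p_n$ enumerate a set of primes in increasing order. If $k\ge2$ and $\liminf p_n/n^k<\infty$, then $\Delta^kp_n$ changes sign infinitely often. If $p_n\ll n^2$, then so does $p_{n+1}^2-p_np_{n+2}$.
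\end{corollary}

For the sequence of all primes, sign changes of general linear forms in consecutive terms were obtained by Pintz \cite{Pi} with the Maynard--Tao sieve. That method does not apply to arbitrary subsequences.

The exponent $k$ in Theorem~\ref{t2} is best possible if the gaps between primes near $x$ are $O(x^\eps)$ for every $\eps>0$, as a greedy choice shows. For $k=2$ the Riemann hypothesis is enough.

\begin{theorem}\label{t3}
There is an increasing sequence of primes with $\Delta^2p_n\ge0$ and $p_n\ll n^{2.6}$. On the Riemann hypothesis there is one with $p_n\ll n^2(\log n)^3$.
\end{theorem}

Theorems \ref{t1} and \ref{t2} depend on one deep and recent result. Extending the quasi-Riemann hypothesis of OpenAI \cite{O1}, Cureton and Thorner \cite[Theorem 1.1]{CT} proved that for every number field $K$ one has
\begin{equation}\label{Z}
\zeta_K(s)\ne0\qquad(\operatorname{Re}s>31/32).
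\end{equation}
Liu \cite{Li} has obtained a wider half-plane. These works are preprints. We use \eqref{Z} only in Lemma~\ref{l1}, and any zero-free half-plane $\operatorname{Re}s>\theta$ with $\theta<1$ independent of $K$ would serve.

The proof is an entropy argument. A sequence with small $k$-th differences carries a bounded amount of information per step. We show that avoiding the zero class modulo the primes in $(T,2T]$ uses up $\gg1/\log T$ of it, and these costs have a divergent sum. This scheme is taken from OpenAI's solution of the Gaussian moat problem \cite{O2}, and is related to Tao's entropy decrement argument \cite{Ta}.

The planar geometry used in \cite{O2} to produce the cost is not available here. Moreover, the cost may really be absent, since a polynomial need not have a root modulo a given prime. In Section 2 we use \eqref{Z} to show that a sequence of primes cannot stay on an algebraic curve. In Section 3 we deduce, by the polynomial method of Walsh \cite{Wa} and Weil's bound, that almost every polynomial perturbation of the sequence vanishes modulo a typical small prime about as often as expected. Section 4 turns this into the entropy cost. The theorems are derived in Sections 5 to 7.

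\section{A sieve for rational functions}

Fix $k\ge2$. Throughout, $X$ is large and $\la=\log\log X$. Implied constants may depend on $k$, and $o(1)$ refers to $X\to\infty$. The letter $q$ denotes a prime.

Call an integer polynomial \emph{simple} if its degree and the logarithm of its largest coefficient are $(\log X)^{O(1)}$. A quotient of two simple polynomials is a simple rational function. Factors of simple polynomials are simple, and the resultants and discriminants of such polynomials have logarithmic size $(\log X)^{O(1)}$.

\begin{lemma}\label{l1}
Let $1\le L\le\log X$ and $\log U\ge\la^{22}L$. Let $\phi_1,\dots,\phi_L$ be simple rational functions, each defined and injective on a set $\cal S$ of integers in an interval of length $U$. Suppose that $\phi_1(\sigma),\dots,\phi_L(\sigma)$ are distinct primes for every $\sigma\in\cal S$. Then $\#\cal S\le U\la^{-4L}$.
\end{lemma}

\begin{proof}
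We may suppose that $\#\cal S>L^2$. Then there are $\sigma_1,\sigma_2\in\cal S$ for which the $2L$ primes $\phi_l(\sigma_i)$ are distinct. Hence the $\phi_l$ are multiplicatively independent modulo constants. Write $\phi_l=A_l/B_l$ in lowest terms. It follows that $\prod A_lB_l$ has $L$ pairwise coprime, primitive, irreducible factors $g_1,\dots,g_L$ of positive degree. Let $\cal D$ be the product of the leading coefficients and discriminants of the $g_l$, their pairwise resultants, and the resultants of the pairs $A_l,B_l$. Then $\log|\cal D|\le(\log X)^{O(1)}$.

Put $z_0=\exp(\la^2)$ and $z=\exp(\la^{20})$, and let $\rho_l(q)$ count the roots of $g_l$ modulo $q$. For $q\nmid\cal D$ this is the number of prime ideals of norm $q$ in $K=\Q[x]/(g_l)$. The degree $n_K$ and the discriminant $d_K$ satisfy $n_K+\log|d_K|\le(\log X)^{O(1)}$. By \eqref{Z} and the explicit formula (\cite{LO}; see also \cite{FSW}),
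\[\sum_{N\mathfrak p^m\le y}\log N\mathfrak p=y+O\big(y^{31/32}(\log y)^2(n_K+\log|d_K|)\big).\]
Therefore the sum of $\rho_l(q)\log q$ over $q\le y$ with $q\nmid\cal D$ is $y+O(y^{99/100})$ for $y\ge z_0$. With $\omega(q)=\sum_l\rho_l(q)$, partial summation gives
\[\Sigma:=\sum_{z_0<q\le z,\ q\nmid\cal D}\frac{\omega(q)}q\ge17L\log\la .\]

Discard the at most $Lz$ elements $\sigma$ for which some $\phi_l(\sigma)\le z$. Let $q$ be a prime in the last sum. It cannot divide both $A_l(\sigma)$ and $B_l(\sigma)$, and $A_l(\sigma)=\phi_l(\sigma)B_l(\sigma)$. So it divides neither, and the remaining $\sigma$ avoid $\omega(q)$ classes modulo $q$.

Let $m=\lceil4L\log\la\rceil$, so that $\Sigma\ge4m$ and $z^{2m}\le U$. Apply the large sieve \cite[Theorem 7.14]{IK}, retaining only the moduli that are products of $m$ of these primes. They contribute at least $(\Sigma-m)^m/m!\ge3^m$ to the denominator. Hence $\#\cal S\le Lz+3U\cdot3^{-m}\le U\la^{-4L}$.
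\end{proof}

From now on $p_n$ is an increasing sequence of primes. The \emph{state} at $n$ is the polynomial
\[x_n(y)=\sum_{0\le i<k}\Delta^ip_n\binom yi .\]
We identify an integer-valued polynomial with its coordinates in this basis. The \emph{word} of length $L$ at $n$ is $W_L(n)=(\Delta^kp_{n+a})_{0\le a<L}$. Newton's formula reads
\begin{equation}\label{newton}
p_{n+y}-x_n(y)=\sum_{0\le a\le y-k}\binom{y-1-a}{k-1}\Delta^kp_{n+a}\qquad(y\ge0).
\end{equation}
For $m\le n$ put
\[\delta(m,n)=x_n-x_m(n-m+\cdot),\qquad\Lambda(m,n)=\sum_{m\le a<n}(1+|\Delta^kp_a|).\]
The polynomial $\delta(m,n)$ depends only on $W_{n-m}(m)$, and its value at $0$ is $p_n-x_m(n-m)$. On differencing \eqref{newton} we see that its coordinates are at most $\Lambda(m,n)^k$ in absolute value.

Call $n$ \emph{$L$-calm} if $\sum_{0\le a<L}|\Delta^kp_{n+a}|\le\la^2L$. At most $(2e(\la^2+1))^L\le\la^{3L}$ words of length $L$ occur at such indices.

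\begin{lemma}\label{l2}
Let $\la^2\le L\le\log X$ and $\log U\ge\la^{22}L$. Let $\cal T$ be a set of $L$-calm indices, and let $\sigma:\cal T\to\Z\cap[-U,U]$ be injective. Suppose that there are $O(1)$ functions $y_i:\cal T\to\Z$ and non-zero simple polynomials $F_i$ with $F_i(\sigma(t),y_i(t))=0$ on $\cal T$. Suppose also that for some $0\le j_1<\dots<j_k<L$, each $p_{t+j_l}$ is given on $\cal T$ by a polynomial in the $y_i(t)$, of degree at most $k$ and with rational coefficients of height $X^{O(1)}$. Then $\#\cal T\le U2^{-L}$.
\end{lemma}

\begin{proof}
We use the following form of Hilbert's irreducibility theorem, due to Paredes and Sasyk \cite[Theorem 1.2]{PS}. If $F\in\Z[x,y]$ is irreducible, of total degree $d$ and height $H$, and $\deg_yF\ge2$, then $F(\sigma,y)$ has an integer root $y$ for only $O(d^{17}(1+\log H)^6U^{1/2})$ integers $|\sigma|\le U$.

Factor the $F_i$. The factors that are not linear in $y$ account for at most $U^{1/2}(\log X)^{O(1)}$ elements of $\cal T$. The other elements fall into $(\log X)^{O(1)}$ classes, on each of which every $y_i$ is a simple rational function of $\sigma$. Subdivide these classes according to $W_L(t)$. On one of the resulting classes, \eqref{newton} shows that the $k$ values $x_t(j_l)$ are simple rational functions of $\sigma$. By interpolation and \eqref{newton} again, so are all $p_{t+j}$ with $0\le j<L$. Lemma~\ref{l1} now gives
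\[\#\cal T\le(\log X)^{O(1)}\big(U^{1/2}+\la^{3L}\cdot2U\la^{-4L}\big)\le U2^{-L}.\qedhere\]
\end{proof}

\section{Zeros of perturbed sequences}

Theorems \ref{t1} and \ref{t2} are both deduced from the next statement. Let $R$ be the least power of two exceeding $\exp(\la^{25})$.

\begin{proposition}
For every $A\ge2$ there is a number $B=B(k,A)\ge1$ such that the following holds for large $X$. Let $1\le C\le\la$ and $\exp\exp\sqrt\la\le M\le D\le X$. Let $\cal N$ be a set of indices whose cardinality is a power of two and at least $D$, and suppose that $\log X<p_t<p_{t+3R}\le X$ for all $t\in\cal N$. Let $t$ be uniformly distributed on $\cal N$. Assume that for some $j$ with $1\le j<k$ the following conditions hold.
\begin{enumerate}
\item[(a)] $\E\sum_{0\le a<L}|\Delta^kp_{t+a}|\le CL$ for all integers $1\le L\le2R$.
\item[(b)] For each $Q\le D$, the number $\Delta^jp_t$ lies in any given class modulo $Q$ with probability at most $M/Q$.
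\item[(c)] If $G\in[M,D]$ is a power of two and $\cal N$ is cut into blocks of $G$ successive elements, then all but a proportion $1/G$ of the blocks are tame.
\end{enumerate}
Here a block with first element $m$ and last element $m'$ is \emph{tame} if $\log\Lambda(m,m')\le(\log G)^A$, and one of the functions $t$ and $\Delta^jp_t$ is injective on the block and varies there by at most $MG$. Then
\[\log\log D\le(2C)^B\log\log M .\]
\end{proposition}

The proof occupies this section and the next, where implied constants may also depend on $A$. Put $c=1/(2000kA)$, and let $T$ satisfy
\begin{equation}\label{range}
(\log M)^{1/c}\le T\le\tfrac13\log D .
\end{equation}
Let $\cal B$ be the set of primes in $(T,2T]$. Let $G$ and $L$ be the largest powers of two with $\log G\le T^{10c}$ and $L\le T^{1/(100k)}$, and put $r=\lceil T^{1-c}\rceil$. Then $M\le G\le D$ and $L\mid R$, and
\begin{equation}\label{sizes}
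\la=T^{o(1)},\quad\log R=T^{o(1)},\quad\log M\le T^c,\quad(\log G)^A\le T^{1/(200k)} .
\end{equation}
All estimates are uniform in $T$. We write $\HH$ and $\II$ for Shannon entropy and mutual information.

We begin with a form of the inverse sieve principle of Helfgott and Venkatesh \cite{HV}. The proof follows Walsh \cite{Wa}.

\begin{lemma}\label{l3}
Fix $0<\eps<1$. Let $v_1,v_2,\dots$ be finitely many integer-valued functions on a finite set $\cal T$, bounded in absolute value by $\exp(T^{\eps/4})$. Call $t\in\cal T$ \emph{heavy} at $q$ if more than $T^{\eps-2}\#\cal T$ elements $t'$ satisfy $v_i(t')\equiv v_i(t)\bmod q$ for all $i$. Let $\cal T'$ consist of those $t$ that are heavy at $\#\cal B/\la$ or more primes $q\in\cal B$. Then for each $i$ there is a non-zero simple polynomial $F$ with $F(v_1(t),v_i(t))=0$ on $\cal T'$.
\end{lemma}

\begin{proof}
Each $q$ has at most $T^{2-\eps}$ heavy classes, so there are at most $T^3$ in all. A random sample of $\lceil4T^{2-\eps}\log T\rceil$ elements misses a given heavy class with probability at most $T^{-4}$. Choose a sample that meets them all.

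By Siegel's lemma there is a non-zero $F$, of degree at most $T^{1-\eps/3}$ in each variable and with coefficients at most $\exp(O(T^{1-\eps/12}))$, such that $F(v_1,v_i)$ vanishes on the sample. It is simple because $T\le\log X$. If $t$ is heavy at $q$, then $q\mid F(v_1(t),v_i(t))$. For $t\in\cal T'$ this integer therefore has a divisor exceeding $\exp(T/(2\la))$. Its size is at most $\exp(O(T^{1-\eps/12}))$, so it is zero.
\end{proof}

For $q\in\cal B$, let $\Pi$ be the space of polynomials of degree less than $k$ over $\F_q$. Call $v\in\Pi$ \emph{clean} if $v(0)=0$ and $v(i)\ne w$ in $\F_q$ for all integers $1\le i<L$ and $|w|\le L^{2k}$.

\begin{lemma}\label{l4}
Let $\cal U\subset\Pi$ consist of $r$ polynomials, no two of which differ by a constant. Let $\gamma_1,\gamma_2$ be measures on $\F_q\times\Pi$, of masses $\mu_1,\mu_2\le1$, such that
\[\gamma_1(t,x)\le T^{-39/20},\quad\sum_t\Big(\sum_x\gamma_1(t,x)\Big)^2\le T^{-19/20},\quad\sum_{y(0)=b}\gamma_2(a,y)\le T^{c/2-2}\]
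for all $t,x,a,b$. Then the set of pairs $(t,x),(a,y)$ for which
\begin{equation}\label{v}
v=x(a+\cdot)+y+u(t+a+\cdot)
\end{equation}
is clean for some $u\in\cal U$ has $\gamma_1\times\gamma_2$-measure at least $(\mu_1\mu_2-o(1))r/q$.
\end{lemma}

\begin{proof}
Let $\nu$ be the product of $\gamma_1$, $\gamma_2$ and the uniform probability measure on $\cal U$, and write $e_q(z)=e^{2\pi\sqrt{-1}\,z/q}$. Fix $1\le i<L$ and $\beta\in\F_q$. For $\alpha\in\F_q$ put $\psi(v)=\alpha v(0)+\beta(v(i)-v(0))$. Then
\[S(\alpha,\beta):=\int e_q(\psi(v))\,d\nu=\sum_{t,a}K(t+a)P_1(t,a)P_2(a),\]
where $K(n)$ is the average of $e_q(\psi(u(n+\cdot)))$ over $u\in\cal U$, and
\[P_1(t,a)=\sum_x\gamma_1(t,x)e_q(\psi(x(a+\cdot))),\qquad P_2(a)=\sum_y\gamma_2(a,y)e_q(\psi(y)).\]
If $\alpha\ne0$ and $u\ne u'$, then $\psi((u-u')(n+\cdot))$ is a non-constant polynomial in $n$ of degree less than $k$. Weil's bound gives
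\[\sum_n|K(n)|^2\le q/r+k\sqrt q\ll T^{1/2}.\]
Distinct elements of $\Pi$ agree at fewer than $k$ points, so orthogonality in $\alpha$ yields
\[\sum_\alpha\sum_{t,a}|P_1|^2\le q\big(qT^{-39/20}+kT^{-19/20}\big)\ll T^{1/20},\qquad\sum_\alpha\sum_a|P_2|^2\ll T^{-19/20}.\]
By Cauchy's inequality, $\sum_{\alpha\ne0}|S(\alpha,\beta)|\ll T^{-1/5}$ uniformly in $\beta$. Fourier inversion now shows that
\begin{align*}
q\,\nu(v(0)=0)&=\mu_1\mu_2+O(T^{-1/5}),\\
q\,\nu(v(0)=0,\ v(i)=w)&=\nu(v(i)-v(0)=w)+O(T^{-1/5}).
\end{align*}

We bound the last measure. For $u\ne u'$, the polynomials $u(n+i)-u(n)$ and $u'(n+i)-u'(n)$ are distinct. By Cauchy's inequality,
\[\sum_n\max_b\frac1r\#\{u\in\cal U:u(n+i)-u(n)=b\}\le\big(q(q/r+k)\big)^{1/2}\ll T^{3/4}.\]
Each event $t+a=n$ has measure at most $qT^{c/2-2}$. Hence $\nu(v(i)-v(0)=w)\ll T^{-1/5}$. There are $O(T^{1/40})$ pairs $i,w$ in the definition of clean. Thus the number of $u\in\cal U$ for which $v$ is clean has integral $(\mu_1\mu_2+o(1))r/q$ with respect to $\gamma_1\times\gamma_2$.

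It remains to allow for multiplicity. Let $\Psi$ count the $u$ with $v(0)=0$. Given $u\ne u'$, both can have this property only if $u(t+a)=u'(t+a)$, which leaves fewer than $k$ values of $t+a$. For each of these, the condition $v(0)=0$ has measure at most $T^{c/2-2}$. Hence the integral of $\Psi(\Psi-1)$ is at most $kr^2T^{c/2-2}=o(r/q)$. Subtracting it completes the proof.
\end{proof}

Given $u\in\Pi$, call $n$ an \emph{isolated zero} for $u$ if $p_n+u(n)\equiv0\bmod q$ and $p_{n+i}+u(n+i)\not\equiv0\bmod q$ for $1\le i<L$. Let $a$ be uniformly distributed on the integers in $[0,R)$, independently of $t$. Say that a block is \emph{good} for $q$ if the following holds for all $u\in\Pi$ outside fewer than $r$ classes modulo constants: conditionally on $t$ lying in the block, $t+a$ is an isolated zero for $u$ with probability at least $1/(2q)$.

\begin{lemma}\label{l5}
For all but a proportion $o(1)$ of the pairs formed by a block and a prime $q\in\cal B$, the block is good for $q$.
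\end{lemma}

\begin{proof}
Choose $q$ uniformly from $\cal B$, independently of $t$ and $a$. We say that an event is \emph{typical} if it has probability $1-o(1)$. By (a) and Markov's inequality, for any given $L'\le R$ each of $t$ and $t+a$ is $L'$-calm with probability at least $1-2/\la$. Also, $t$ is typically $2R$-calm.

\smallskip
\emph{The distribution of $a$.} Put $L_0=\lceil\la^2\rceil$. Typically $t$ is $2R$-calm and at most $R/\sqrt\la$ of the indices $t+a$ fail to be $L_0$-calm. Fix such a $t$. Apply Lemma~\ref{l3} with $\eps=c/2$ to the two functions $a$ and $p_{t+a}-x_t(a)$ on $[0,R)$. They are $R^{O(1)}$ in size. Let $\cal T'$ be the resulting set.

For all but $O(R/L_0)$ elements $a\in\cal T'$, there are $0=j_1<\dots<j_k<L_0$ with $a+j_l\in\cal T'$ for all $l$. For each such pattern, Lemma~\ref{l2} with $\sigma=a$ and $U=R$ shows that at most $R2^{-L_0}$ of these $a$ have $t+a$ $L_0$-calm. Hence
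\[\#\cal T'\ll R/L_0+R/\sqrt\la+L_0^kR2^{-L_0}=o(R).\]
So $a$ is typically not heavy at $q$.

\smallskip
\emph{Decoupling.} Put $\eta(t,a)=(a,\delta(t,t+a))$ if $t$ is $2R$-calm and $t+a$ is $L$-calm, and $\eta(t,a)=*$ otherwise. This variable takes $R^{O(1)}$ values. Let $\xi_q(t)$ be the reduction of $(t,x_t)$ modulo $q$.

Condition on $t$ lying in a given tame block. We use the conditioning device known as correlation rounding \cite{RT}. Draw $q_1,\dots,q_s$ independently from $\cal B$, where $s=\lceil T^{3c}\rceil$. For every outcome, the chain rule gives
\[\sum_{l<s}\II(\eta;\xi_{q_{l+1}}\mid\xi_{q_1},\dots,\xi_{q_l})\le\HH(\eta)\ll\log R .\]
On averaging, we find a function $Y$ of $t$, with at most $(2T)^{(k+1)s}\le\exp(T^{4c})$ values, such that the mean of $\II(\eta;\xi_q\mid Y)$ over $q\in\cal B$ is $O(T^{-3c}\log R)$.

Let $t'$ be a conditionally independent copy of $t$ given $Y$. Let $\tau_q$ be the total variation distance between the laws of
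\begin{equation}\label{laws}
(\xi_q(t),\eta(t,a))\qquad\text{and}\qquad(\xi_q(t),\eta(t',a)).
\end{equation}
By Pinsker's inequality, the mean of $\tau_q$ is $o(T^{-c})$.

\smallskip
\emph{The distribution of $t$.} Let $\cal T$ be the level set of $Y$ containing $t$. Typically $\#\cal T\ge G\exp(-2T^{4c})$, and we suppose that this holds. Let $m$ be the first element of the block. Let $\sigma(t)$ be $t-m$ or $\Delta^jp_t-\Delta^jp_m$, whichever is supplied by the definition of tameness.

Apply Lemma~\ref{l3} with $\eps=1/20$ to the functions $\sigma(t)$, $t-m$ and the coordinates of $\delta(m,t)$ on $\cal T$. This is permissible by \eqref{sizes}. Their residues modulo $q$ determine $\xi_q(t)$ and are determined by it. For $0\le l<k$ we have
\[p_{t+l}=\delta(m,t)(l)+x_m(t-m+l).\]
So Lemma~\ref{l2} applies with $U=MG$ and $L_1=\lceil T^{5c}\rceil$. It shows that $\cal T'$ has at most $MG2^{-L_1}=o(\#\cal T)$ elements that are $L_1$-calm. Hence $t$ is typically not heavy at $q$.

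A non-zero difference of two elements of the block has at most $(\log G)^A$ prime factors in $\cal B$. The probability that two independent elements of $\cal T$ are congruent modulo $q$ therefore has mean at most $1/\#\cal T+(\log G)^A/\#\cal B$. Typically this probability is at most $T^{-19/20}$.

\smallskip
\emph{Conclusion.} Given a tame block, $q$ and $t'$, let $\gamma_1$ be the conditional law of $\xi_q(t)$, restricted to those $t$ that are not heavy at $q$. If the last bound fails, put $\gamma_1=0$. Let $\gamma_2$ be the law of $\eta(t',a)$ modulo $q$, restricted to those $a$ that are not heavy at $q$ and have $\eta\ne*$. These measures satisfy the hypotheses of Lemma~\ref{l4}, and their masses have mean $1-o(1)$. Hence a typical pair of block and prime has $\tau_q\le T^{-c}/100$, and the mean of $\mu_1\mu_2$ over $t'$ is at least $9/10$.

Fix such a pair, and let $\cal U$ be as in Lemma~\ref{l4}. Consider the event that $\eta\ne*$ and that \eqref{v} is clean for some $u\in\cal U$. Under the second law in \eqref{laws} it has probability at least $(9/10-o(1))r/q$. Under the first law it therefore has probability at least $r/(2q)$.

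Under the first law, $v=x_n+u(n+\cdot)$ with $n=t+a$. If $n$ is $L$-calm, then $|p_{n+i}-x_n(i)|\le L^{2k}$ for $i<L$. So if $v$ is also clean, then $n$ is an isolated zero for $u$. Consequently, for some $u\in\cal U$, the index $t+a$ is an isolated zero with probability at least $1/(2q)$. Since $\cal U$ was arbitrary, the block is good for $q$.
\end{proof}

\section{Entropy -- Proof of the Proposition}

For a power of two $L\le R$, put $n=t+L\lfloor a/L\rfloor$. Let $x_n[y]$ denote the reduction of $x_n$ modulo all primes up to $y$, and define
\[h(L,y)=\frac1L\HH\big(W_L(n)\mid x_n[y]\big).\]
A word of length $2L$ consists of two words of length $L$, and the state at the start of the second is determined by the first word and the initial state. By the chain rule, and since conditioning reduces entropy,
\begin{equation}\label{sub}
h(2L,y)\le h(L,y).
\end{equation}
Comparison with weights proportional to $(1+|z|)^{-2}$ shows that every integer-valued random variable $Z$ satisfies
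\begin{equation}\label{gibbs}
\HH(Z)\le2\,\E\log(1+|Z|)+O(1).
\end{equation}
From this, \eqref{sub} and (a) we obtain $0\le h(L,y)\le h(1,y)\ll\log2C$.

\begin{lemma}\label{l6}
Let $\kappa=c/(24k)$. With $T$ and $L$ as in Section 3,
\[h(L,\kappa T)-h(L,2T)\gg1/\log T .\]
\end{lemma}

\begin{proof}
Let $m$ be the first element of the block containing $t$. Put $g=(n-m,\delta(m,n))$, $W=W_L(n)$ and $Z=(g,W)$. We have $\log\Lambda(m,t)\le(\log G)^A$ on tame blocks, and $\log\Lambda(m,t)\ll\log X\le G$ on all blocks. Also $\E\Lambda(t,n)\le(C+1)R$. By \eqref{gibbs}, (c) and \eqref{sizes},
\begin{equation}\label{cheap}
\HH(g)+\HH\big(t-m,\delta(m,t)\big)\ll T^{1/(200k)}.
\end{equation}

We first show that if $Y$ is any function of $m$ with $\HH(Y)\le cT/8$, then there is a prime $q\in\cal B$ with
\begin{equation}\label{gain}
\II(Z;x_m\bmod q\mid Y)\gg L/T .
\end{equation}
Let a bar denote the class of a polynomial modulo constants, and let $Q$ be the product of the primes in $\cal B$. Then $\log Q\sim T$ and $Q\le D$. Since $j\ge1$, condition (b) gives $\HH(\bar x_t\bmod Q)\ge\log(Q/M)$. Now $\bar x_t\bmod Q$ is determined by $\bar x_m\bmod Q$, $t-m$ and $\delta(m,t)$. By \eqref{cheap} and subadditivity,
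\[\sum_{q\in\cal B}\HH(\bar x_m\bmod q\mid Y)\ge(1-c/8-o(1))T .\]
No term exceeds $(k-1)\log2T$. Hence a proportion at least $c/(3k)$ of the primes in $\cal B$ satisfy
\[\HH(\bar x_m\bmod q\mid Y)\ge(1-c/2)\log T .\]
By Lemma~\ref{l5}, we may choose one of these for which at most a proportion $c/(4k)$ of the blocks are not good.

Let $\pi(Y)$ be the conditional probability that $\bar x_m\bmod q$ is not one of its $r$ most likely values. The last entropy is at most $\log2r+(k-1)(\log q)\,\E\pi(Y)$, and so $\E\pi(Y)\ge c/(2k)$.

Let $x'\in\Pi$ have the same conditional law as $x_m\bmod q$ given $Y$, and be conditionally independent of $(t,a)$. Define $u\in\Pi$ by $x'=x_m+u(m+\cdot)$. With probability at least $c/(2k)-c/(4k)=c/(4k)$, the block is good and $u$ lies outside its exceptional classes.

Say that $Z$ \emph{excludes} $x\in\Pi$ if
\[x(n-m+i)+\delta(m,n)(i)+\big(p_{n+i}-x_n(i)\big)\equiv0\bmod q\]
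for some $0\le i<L$. By \eqref{newton}, this depends only on $x$ and $Z$. For $x=x_m$ the left-hand side is $p_{n+i}$, a prime exceeding $\log X>q$. So $Z$ never excludes $x_m$.

For $x=x'$ the left-hand side is $p_{n+i}+u(n+i)$. Given $t$ and $n$, the index $t+a$ is uniform on $[n,n+L)$, and this interval contains at most one isolated zero. Therefore $Z$ excludes $x'$ with probability
\[\theta\ge\frac c{4k}\cdot\frac L{2q}.\]
The left-hand side of \eqref{gain} is the relative entropy of the law of $(x_m\bmod q,Y,Z)$ with respect to that of $(x',Y,Z)$. The event of not being excluded has probabilities $1$ and $1-\theta$ under these laws. The relative entropy is thus at least $-\log(1-\theta)\ge\theta$, which proves \eqref{gain}.

Now start with $Y=x_m[\kappa T]$. Apply \eqref{gain}, adjoin $x_m\bmod q$ to $Y$, and repeat. For $\lfloor\kappa T/\log T\rfloor$ steps we retain $\HH(Y)\le3k\kappa T=cT/8$. The chain rule gives
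\[\HH(Z\mid x_m[\kappa T])-\HH(Z\mid x_m[2T])\gg L/\log T .\]
Given $g$, the variables $x_m[y]$ and $x_n[y]$ determine each other. Hence
\[\big|\HH(Z\mid x_m[y])-\HH(W\mid x_n[y])\big|\le\HH(g).\]
By \eqref{cheap} we have $\HH(g)=o(L/\log T)$, and the lemma follows.
\end{proof}

Apply Lemma~\ref{l6} to those $T_\nu=(2/\kappa)^\nu(\log M)^{1/c}$, $\nu\ge0$, that satisfy \eqref{range}. Since $2T_\nu=\kappa T_{\nu+1}$ and the associated word lengths are non-decreasing, \eqref{sub} allows us to telescope. We find that
\[\log\frac{\log\log D}{\log\log M}\ll1+\sum_\nu\frac1{\log T_\nu}\ll\log2C .\]
This proves the Proposition.

\section{Convexity -- Proof of Theorem \ref{t2}}

If $\Delta^{i+1}p_n\ge0$ for large $n$, then $\Delta^ip_n$ is ultimately non-decreasing. It cannot remain negative, as this would force $p_n\to-\infty$. After discarding finitely many terms, we may therefore suppose that $\Delta^ip_n\ge0$ for all $n$ and all $i\le k$.

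Let $N$ be a large power of two, and put $X=N^{k+1}$ and $s_n=\Delta^{k-1}p_n$. We may suppose that $p_{4N}\le N^k\sqrt\la$. By \eqref{newton}, $p_{4N}\ge\binom N{k-1}s_{3N}$. Hence $s_{3N}\le CN$ for some $C$ with $1\le C\ll1+p_{4N}/N^k$, and $C\le\la$.

Apply the Proposition with $\cal N=[N,2N)\cap\Z$, $j=k-1$, $A=2$, $D=N$ and $M=\exp\exp\sqrt\la$. Condition (a) holds because $\sum_{N\le n<3N}|\Delta^kp_n|\le CN$. The mean of $\Lambda(m,m')$ over the blocks is at most $(C+1)G$, so (c) follows from Markov's inequality.

If $s_n$ is constant on an interval, then $p_n$ is a simple polynomial in $n$ there, up to a factor $(k-1)!$. By Lemma~\ref{l1} with $L=1$, the interval has fewer than $\exp(\la^{23})$ elements. Since $s_n$ is monotonic and lies in $[0,CN]$, a class modulo $Q\le N$ has probability at most $(CN/Q+1)\exp(\la^{23})/N\le M/Q$. This is (b).

We conclude that $\log\log N\le(2C)^B\sqrt\la$, and hence $p_{4N}\gg N^k\la^{1/(2B)}$. As $p_n$ is increasing, Theorem~\ref{t2} follows with any $c_k<1/(2B)$.

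\section{Bounded differences -- Proof of Theorem \ref{t1}}

Let $k\ge2$, and suppose that $\Delta^kp_n\le C$ for all $n$, where $C\ge1$. Then $p_n\ll n^k$. With $s_n=\Delta^{k-1}p_n$, the inequality $|\Delta^kp_a|\le2C-\Delta^kp_a$ gives
\begin{equation}\label{one}
\sum_{m\le a<n}|\Delta^kp_a|\le2C(n-m)+s_m-s_n .
\end{equation}
The new difficulty is condition (b). The differences may linger for a long time in a few residue classes, and so the set $\cal N$ has to be adapted to the sequence.

Put $A=(10C)^{B(k,2)}+2$. Let $K$ be large in terms of $k$, $C$ and $A$, and then let $N$ be large. Put
\[X=N^{k(k+3)},\qquad N_0=\lceil\log X\rceil,\qquad V_i=\big\lceil\exp\exp(K^{k-i}\sqrt\la)\big\rceil\quad(1\le i\le k).\]

\emph{Some difference is large.} We claim that $|\Delta^jp_n|>V_j$ for some $1\le j<k$ and some $n\in[N_0,N]$. Suppose not, and put $L=\lceil\sqrt{\log X}\rceil$. Then $p_N\le2NV_1$, and by \eqref{one} at least $N/2$ indices in $[N_0,N]$ are $L$-calm. Sort them according to $\bar x_n$ and $W_L(n)$ into at most $(3V_1)^k\la^{3L}$ classes. On each class the numbers $p_{n+i}-p_n$ with $i<L$ are constant. Lemma~\ref{l1} with $\sigma=p_n$ gives $N/2\le(3V_1)^k\cdot2NV_1\la^{-L}$. This is false, because $\log V_1=(\log X)^{o(1)}$.

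Take $j$ maximal, and put $V=V_{j+1}$. Then there are a sign and an interval of indices in $[N_0,N^{k+2}]$ such that $f_n=\pm\Delta^jp_n$ has the following properties on that interval:
\begin{itemize}
\item its last value exceeds its first by at least $V_j/2$;
\item $f_{n+1}-f_n\le V$ throughout;
\item either $f_n=s_n$ throughout, or $|s_n|\le V$ throughout.
\end{itemize}
Since $|\Delta^jp_{N_0}|\le V_k$, we can take the interval $[N_0,n]$, unless $j=k-1$ and $s_n<-V_j$. In that case $k\ge3$, and we go from $n$ to the next index at which $s$ is non-negative. This index is at most $n+y$, where $y=N^{k+1}$. Otherwise Newton's formula would give $\Delta p_{n+y}\le O(N^ky^{k-3})-\binom y{k-2}<0$.

\smallskip
\emph{Crossings.} A \emph{crossing} of $[b,b']$ is an interval $[m,m']$ of indices with $f_m\le b$, $f_{m'}\ge b'$, and $b<f_n<b'$ for $m<n<m'$. On a crossing we have $b-V\le f_n\le b'+V$ and $s_n\ge s_m-2V$, and $m'-m\ge(b'-b)/V$.

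A crossing contains a crossing of the lower half of $[b,b']$, running from $m$ to the first index at which $f$ is at least the midpoint. It also contains a crossing of the upper half, running to $m'$ from the last index at which $f$ is at most the midpoint. These two overlap in at most one step.

Let $S=V^3$, and let $J$ be the largest power of two with $JS\le V_j/2$. Choose a crossing of an interval $[b_0,b_0+JS]$, and bisect repeatedly. For each power of two $G\le J$ we obtain $J/G$ crossings of height $GS$, in increasing order.

In the $i$-th crossing $[m,m']$ of height $S$, let $t_i$ minimise $s_n+n$. Then $t_i\le m+2V$, whereas $m'\ge m+V^2$. It follows that the $t_i$ increase, that $t_i+2R\le m'$, and that
\[|f_{t_i}-b_0-(i-1)S|\le2V^2 .\]
By minimality and \eqref{one}, for all $L\le2R$,
\begin{equation}\label{calm}
\sum_{0\le a<L}|\Delta^kp_{t_i+a}|\le(2C+1)L .
\end{equation}

Put $M=V^4$, and define $D$ by $(\log D)^A=\log J$. Call a crossing of height $GS$ \emph{slow} if $m'-m\ge\exp((\log G)^{A-1})$. There are two cases.

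\smallskip
\emph{Few slow crossings.} Suppose that for every power of two $G\in[M,D]$, at most a proportion $1/G$ of the crossings of height $GS$ are slow. Take $\cal N=\{t_1,\dots,t_J\}$. By \eqref{calm}, condition (a) holds with $2C+1$ in place of $C$. The $f_{t_i}$ are distinct and lie in an interval of length $2JS$, which gives (b).

Each block lies in a crossing of height $GS$, and $f$ is injective on the block and varies there by at most $2GS$. If the crossing is not slow, then \eqref{one} gives
\[\Lambda(m,m')\le(2C+1)\exp((\log G)^{A-1})+2V\le\exp((\log G)^A),\]
and the block is tame. So (c) holds, and the Proposition shows that
\[\log\log D\le(4C+2)^{B(k,A)}\log\log M .\]
But $\log\log D\sim(K/A)\log\log M$. This contradicts the choice of $K$.

\smallskip
\emph{Many slow crossings.} Otherwise, for some $G\in[M,D]$, more than $J/G^2$ crossings of height $GS$ are slow. Select at least $J/(2G^2)$ of them, their number being a power of two. Let $D'$ be the largest power of two not exceeding $\frac13\exp((\log G)^{A-1})$, so that $D'\le J$. Let $\cal N$ consist of the first $D'$ indices of each selected crossing.

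By \eqref{one}, the sum of $|\Delta^kp_n|$ over the first $2D'$ indices of such a crossing is at most $4CD'+2V\le5CD'$. Hence (a) holds with $5C$ in place of $C$. Blocks of size at most $D'$ consist of consecutive integers, so (c) holds with exponent $2$ by Markov's inequality.

A given value of $f$ occurs in at most two of the selected crossings, and so has probability at most $4G^2/J$. A class modulo $Q\le D'$ therefore has probability at most
\[(2JS/Q+1)\cdot4G^2/J\le G^3/Q .\]
The Proposition now applies with $D'$ and $G^3$ in the roles of $D$ and $M$, and gives
\[\log\log D'\le(10C)^{B(k,2)}\log\log G^3 .\]
But $\log\log D'\sim(A-1)\log\log G^3$. This contradicts the choice of $A$, and Theorem~\ref{t1} is proved.

\medskip
The first assertion of the Corollary is immediate from Theorems \ref{t1} and \ref{t2}. For the second, suppose that $p_n\ll n^2$ and that $p_{n+1}^2-p_np_{n+2}$ ultimately has one sign. A negative sign would force exponential growth. So $\varrho_n=\Delta p_n/p_n$ is ultimately decreasing, and this gives $\Delta^2p_n\le p_n\varrho_n^2$.

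If $(\Delta p_n)^2<p_n$ for one large $n$, then by induction $\Delta p_n$ is non-increasing from there on, which is impossible. Hence $p_n\asymp n^2$. Monotonicity now gives $(1+\varrho_n)^{n/2}\le p_n/p_{\lfloor n/2\rfloor}\ll1$, so $\varrho_n\ll1/n$. Thus $\Delta^2p_n$ is bounded above, contrary to Theorem~\ref{t1}.

\section{A slowly growing convex sequence}

Suppose that the squares of the gaps following the primes up to $x$ have sum $O(E(x))$, where $E(x)=x^\vartheta(\log x)^b$ with $1\le\vartheta<2$ and $b\ge0$. We construct a convex sequence of primes with $\Delta p_n\ll E(p_n)^{1/2}$. Theorem~\ref{t3} then follows, since Stadlmann \cite{St} allows $\vartheta=1.23+\eps$, and on the Riemann hypothesis Selberg \cite{Se} allows $\vartheta=1$, $b=3$.

For an integer $y$, let $y+w(y)$ be the least prime that is at least $y$. Then $\sum_{1\le y\le x}w(y)\ll E(x)$. The map
\[(y,d)\longmapsto\big(y+d,\ d+2w(y+d)\big)\]
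is injective on $\Z^2$. Along an orbit $(y_i,d_i)$, the primes $P_i=y_i+w(y_i)$ satisfy
\[P_{i+1}-2P_i+P_{i-1}=w(y_{i+1})+w(y_{i-1})\ge0 .\]

Let $x$ be a large power of $100$, and put $h=\lceil K_0E(x)^{1/2}\rceil$ for a large constant $K_0$. Then $w(y)\le h$ for $1\le y\le2x$. Suppose that a finite convex sequence has been constructed, ending at a prime $P\in(x/100,x/50]$, with no gap larger than $h$. At the first stage we take a single prime.

Consider the $h^2$ starting points with $P+h<y_1\le P+2h$ and $4h<d_1\le5h$. Their forward orbits are disjoint, because the map is injective and no orbit returns to this box. Follow each orbit while $y\le x$ and $d\le6h$. Summed over all orbits, the increase in $d$ is at most
\[\sum_{y\le x}\sum_{d\le6h}2w(y+d)\ll hE(x).\]
For large $K_0$, some orbit therefore increases $d$ by at most $h$, and so it continues until $y$ exceeds $x$.

Append the primes $P_i$ of this orbit. Convexity is preserved at the junction, because $h<P_1-P\le3h\le P_2-P_1$. The new gaps are at most $7h$, and the last prime lies in $(x,2x]$. Since $E(100x)\ge100E(x)$, the construction can be repeated with $100x$ in place of $x$. This produces the required sequence.

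\end{document}
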